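\documentclass[letterpaper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=2cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{re}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Threshold solutions for the $3d$ cubic INLS:\\ blowup without symmetry or finite mass}
\author{Claude}
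\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We complete the classification of $\dot H^1$ solutions to the energy-critical equation $i\partial_tu+\Delta u+|x|^{-1}|u|^2u=0$ on $\R^3$ whose energy is at most that of the ground state $W$. A solution with more kinetic energy than $W$ blows up in finite time in both directions, unless it is the special solution $W^+$ of Campos, Farah, and Murphy, and $W^+$ blows up in finite negative time. We assume neither symmetry, nor finite variance, nor finite mass.
\end{abstract}

\section{Introduction}

This paper concerns the focusing inhomogeneous nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
\begin{cases} i\partial_t u+\Delta u+|x|^{-1}|u|^2u=0,\\ u|_{t=0}=u_0\in\dot H^1(\R^3).\end{cases}
\end{equation}
We write $(T^-,T^+)$ for the maximal lifespan of $u$. The flow conserves the energy
\[
E[u]=\tfrac12K(u)-\tfrac14P(u),\qquad K(u)=\int|\nabla u|^2\,dx,\qquad P(u)=\int|x|^{-1}|u|^4\,dx.
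\]
The scaling $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$ maps solutions to solutions and leaves $K$ and $P$ unchanged, so the problem is energy-critical. The other symmetries are phase rotation, time translation, and the time reversal $u\mapsto\bar u(-t)$.

Equation \eqref{NLS} belongs to the family with nonlinearity $|x|^{-b}|u|^pu$ on $\R^d$. Below the ground state threshold, solutions in this family are expected to scatter or to blow up in finite time, according to the size of the kinetic energy. At the threshold, Duyckaerts and Merle \cite{DM} found, for $b=0$, two further solutions that converge to the ground state, and they classified the radial dynamics. Inhomogeneous versions of their theorem appear in \cite{CM,LYZ,CFM}.

The blowup half of this picture is the less complete one, because the virial argument needs the solution to be localized. For \eqref{NLS}, finite-time blowup below the threshold is known for data of finite variance and for radial $H^1$ data; see \cite{CHL} and \cite[Theorem~1.1]{LYZ}. The decay of $|x|^{-b}$ has been used to treat non-radial data in some mass-critical and intercritical cases \cite{CF,BL}. Two recent advances for $b=0$ are the closest to our work. Ma, Miao, Yang, Zhang, and Zheng \cite{MMYZZ} removed the finite-mass assumption for \emph{radial} solutions of the energy-critical equation, at and below the threshold. Yang \cite{Y} and Liu and Yang \cite{LY} removed symmetry and finite variance for solutions of \emph{finite mass}, \emph{strictly below} the threshold, when the critical regularity lies in $(0,\frac12]$. For \eqref{NLS} we remove all of these restrictions at once.

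The ground state for \eqref{NLS} is the stationary solution $W(x)=(1+\frac12|x|)^{-1}$. It satisfies $K(W)=P(W)=4E[W]=K_*:=\frac{8\pi}3$, and it optimizes the inequality
\begin{equation}\label{sob}
P(f)\le K(f)^2/K_*,
\end{equation}
uniquely up to scaling and constant multiples. Campos, Farah, and Murphy \cite[Theorem~1.1]{CFM} constructed forward-global radial solutions $W^\pm$ with
\begin{equation}\label{Wpm}
E[W^\pm]=E[W],\qquad K(W^-)<K_*<K(W^+),\qquad \|W^\pm(t)-W\|_{\dot H^1}\lesssim e^{-ct}\quad(t\ge0).
\end{equation}
Their classification of threshold solutions \cite[Theorem~1.3]{CFM} assumes radial symmetry when $K(u_0)>K_*$, and they left open whether $W^+$ blows up \cite[Remark~1.2]{CFM}. We settle both points.

\begin{teo}[Blowup of the special solution]\label{T1}
The solution $W^+$ blows up in finite negative time.
\end{teo}

\begin{teo}[Classification at and below the threshold]\label{T2}
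Let $u$ be the solution to \eqref{NLS} with data $u_0\in\dot H^1(\R^3)$, where $E[u_0]\le E[W]$.
\begin{itemize}
\item[(i)] If $\|u_0\|_{\dot H^1}<\|W\|_{\dot H^1}$, then $u$ scatters in both time directions, or $u=W^-$ up to symmetries.
\item[(ii)] If $\|u_0\|_{\dot H^1}=\|W\|_{\dot H^1}$, then $u=W$ up to symmetries.
\item[(iii)] If $\|u_0\|_{\dot H^1}>\|W\|_{\dot H^1}$, then $T^-$ and $T^+$ are both finite, or $u=W^+$ up to symmetries.
\end{itemize}
\end{teo}

\begin{re}
The new statement is (iii). Part (i) is quoted from \cite{GM} when $E[u_0]<E[W]$ and from \cite[Theorem~1.3]{CFM} when $E[u_0]=E[W]$, and (ii) follows from \eqref{sob}. As in \cite{CFM}, we call the solutions in (iii) \emph{unconstrained}. We do not use the radial case of (iii) stated in \cite{CFM}.
\end{re}

The first step of the proof holds at every energy.

\begin{teo}[Kinetic energy of global solutions]\label{T3}
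Every solution to \eqref{NLS} with $T^+=\infty$ satisfies
\[
\liminf_{t\to\infty}\|\nabla u(t)\|_{L^2}^2\le4E[u].
\]
\end{teo}

\begin{re}
The constant is sharp, as $u=W$ shows. An analogous bound for the energy-critical wave equation appears in \cite{DKM}.
\end{re}

The main difficulty is that a non-radial solution may concentrate far from the origin, where no fixed virial weight detects it. We use the weight of Yang \cite{Y}, which adapts to the mass of the solution on planes. Since that mass may be infinite here, we use a classical weight near the origin, and we apply Yang's weight only to the high frequencies of the exterior part of $u$. Three new issues arise. First, the mass of this piece is not locally conserved; we control its source by an $L^\infty$ estimate for the weight. Second, the piece stays small only for a limited time. We therefore let the scale $R$ of the construction depend on the solution, through $R^2\approx\int_0^t\|\nabla u\|_{L^2}\,ds$. The idea of tying the virial radius to the length of the time interval comes from Merle and Rapha\"el \cite{MR}, and is also used in \cite{MMYZZ}. Third, at the threshold the errors must vanish at $W$ together with the main term. This holds because, at bounded kinetic energy, our functional is a polynomial in $u$. We then obtain convergence to $W$ by the scheme of \cite{DM}, without differentiating any modulation parameter. In particular, the low regularity of $W$ plays no role.

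We treat only \eqref{NLS}. The adaptive weight requires the power to be at most mass-critical on hyperplanes. In the energy-critical family this means $b\ge\frac2{d-1}$, and \eqref{NLS} is an endpoint case. The method does not reach smaller $b$, in particular $b=0$.

Section~2 recalls the local and spectral theory and introduces a substitute for the mass. Section~3 proves the virial estimate. Section~4 applies it to forward-global solutions and proves the three theorems.

\section{Preliminaries}

We write $\langle f,g\rangle=\Re\int f\bar g$ and $F(u)=|x|^{-1}|u|^2u$, and we set
\begin{equation}\label{deltaN}
\delta=P-K=K-4E,\qquad N=1+K+P=1+3\delta+8E.
\end{equation}
Along a solution we write $K(t)$, $\delta(t)$, and so on. By H\"older's inequality and \eqref{sob}, $F$ is a continuous cubic map from $\dot H^1$ to $\dot H^{-1}$, with $\|F(f)\|_{\dot H^{-1}}\lesssim P(f)^{3/4}$. Hence solutions satisfy $u\in C_t\dot H^1$ and $\partial_tu\in C_t\dot H^{-1}$.

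\subsection{The ground state and the linearized flow}

Let $\|f\|_S=\|f\|_{L^{10}_{t,x}}+\|\nabla f\|_{L^5_tL^{30/11}_x}$. The local theory (see \cite{GM}) rests on Strichartz estimates and the bound
\[
\|\nabla(|x|^{-1}f_1f_2f_3)\|_{L^2_tL^{6/5}_x}\lesssim\|f_1\|_S\|f_2\|_S\|f_3\|_S,
\]
which follows from Hardy's inequality. The nonlinearity is polynomial, and $\|W\|_S$ is small on short time intervals. The implicit function theorem, applied on finitely many such intervals, gives the following.
\begin{equation}\label{smooth}
\text{For each $T>0$, the map $u_0\mapsto u\in C([-T,T];\dot H^1)$ is defined and smooth near $W$.}
\end{equation}

Let $W_{\theta,\lambda}=e^{i\theta}\lambda^{-1/2}W(\cdot/\lambda)$, and let $\mathcal W$ be the set of these functions. Its tangent space at $W$ is $\cN=\operatorname{span}_\R\{iW,\frac12W+x\cdot\nabla W\}$. For $h=h_1+ih_2$ we have $E[W+h]=E[W]+Q(h)+O(\|h\|_{\dot H^1}^3)$ as $h\to0$, where
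\[
Q(h)=\tfrac12\int|\nabla h|^2-|x|^{-1}W^2(3h_1^2+h_2^2)\,dx.
\]
Let $B$ be the associated symmetric bilinear form. Then $B(h,\cdot)=0$ for $h\in\cN$, and $B(W,h)=-\langle W,h\rangle_{\dot H^1}$. Below, $\perp$ refers to the real inner product of $\dot H^1$; in particular $W\perp\cN$. We use the following spectral facts. The second rests on the work of Lin and Zeng \cite{LZ}.

\begin{prop}[{\cite[Propositions~2.1, 2.5, 2.7 and Remark~2.6]{CFM}}]\label{spec}\hfill
\begin{itemize}
\item[(i)] $Q(h)\gtrsim\|h\|_{\dot H^1}^2$ if $h\perp\cN$ and $h\perp W$.
\item[(ii)] There are $e_0>0$ and nonzero $\cY_s,\cY_u\in H^2$ such that $e^{-e_0t}\cY_s$ and $e^{e_0t}\cY_u$ solve the linearization of \eqref{NLS} at $W$.
\item[(iii)] $Q(h)\gtrsim\|h\|_{\dot H^1}^2$ if $h\perp\cN$ and $B(h,\cY_s)=B(h,\cY_u)=0$.
\end{itemize}
\end{prop}

The next lemma is standard; compare \cite[Proposition~3.1]{CFM}.

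\begin{lemma}\label{distance}
If $E[f]=E[W]$ and $\delta(f)\ge0$, then $\dist_{\dot H^1}(f,\mathcal W)\lesssim\delta(f)$.
\end{lemma}

\begin{proof}
Since $K(f)=K_*+\delta(f)$, we may assume that $\delta(f)$ is small. Then $f$ nearly optimizes \eqref{sob}. Optimizing sequences are precompact modulo scaling, so $f$ is close to $\mathcal W$. After a symmetry, the nearest point is $W$, and $f=W+h$ with $h$ small and $h\perp\cN$. Write $h=\alpha W+\tilde h$ with $\tilde h\perp W$. Then
\[
0=E[f]-E[W]=-K_*\alpha^2+Q(\tilde h)+O(\|h\|_{\dot H^1}^3),
\]
so $\|h\|_{\dot H^1}\lesssim|\alpha|$ by Proposition~\ref{spec}(i). Finally, $\delta(f)=2K_*\alpha+\|h\|_{\dot H^1}^2$.
\end{proof}

\subsection{A substitute for the mass}

For $R>0$ define the norm $\mu_R$ by
\begin{equation}\label{mudef}
\mu_R(f)^2=\int\frac{|\xi|^2}{1+R^2|\xi|^2}|\hat f(\xi)|^2\,d\xi=\inf_{v\in\dot H^1}\bigl\{\|\nabla v\|_{L^2}^2+R^{-2}\|f-v\|_{L^2}^2\bigr\}.
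\end{equation}
As $R$ increases from $0$ to $\infty$, $\mu_R(f)$ decreases continuously from $K(f)^{1/2}$ to $0$. The convergence to $0$ is uniform on compact subsets of $\dot H^1$. Scaling will always reduce matters to $R=1$, and we write $\mu=\mu_1$ and $\cS=(1-\Delta)^{-1}$. By Plancherel's theorem and Sobolev embedding,
\begin{equation}\label{mubds}
\|f-\cS f\|_{L^2}+\|\nabla\cS f\|_{H^1}+\|\cS f\|_{L^6\cap L^\infty}+P(\cS f)^{1/4}\lesssim\mu(f).
\end{equation}
Consequently $\|f\|_{L^2(|x|\le r)}\lesssim_r\mu(f)$. Also $\mu(\chi f)\lesssim_\chi\mu(f)$ if $\chi$ is smooth and constant outside a ball.

Fix a smooth function $\zeta$ with $\zeta=0$ for $|x|\le\frac12$ and $\zeta=1$ for $|x|\ge1$. We have
\begin{equation}\label{tail}
\|\zeta W_{\theta,\lambda}\|_{\dot H^1}\lesssim\min\{1,\lambda^{1/2}\}\lesssim\mu(W_{\theta,\lambda}).
\end{equation}
The first bound follows from the formula for $W$. For the second, use the $L^2$ norm on the unit ball if $\lambda\le1$, and $\mu(W_{\theta,\lambda})=\mu_{1/\lambda}(W)\ge\mu(W)$ if $\lambda\ge1$.

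\begin{lemma}\label{growth}
Every solution on $[0,t]$ satisfies
\[
\mu_R(u(t))\lesssim\mu_R(u_0)\Bigl(1+R^{-2}\int_0^tN(s)^{1/2}\,ds\Bigr).
\]
\end{lemma}

\begin{proof}
Let $R=1$, $\mu_0=\mu(u_0)$, $v_0=\zeta\cS u_0$, and $h(t)=u(t)-v_0$. By \eqref{mubds},
\[
\|h(0)\|_{L^2}+\|\nabla v_0\|_{H^1}+\|v_0\|_{L^\infty}+P(v_0)^{1/4}\lesssim\mu_0.
\]
Thus $h\in C_tH^1\cap C^1_tH^{-1}$. Since $v_0$ vanishes near the origin,
\begin{align*}
\tfrac12\tfrac d{dt}\|h\|_{L^2}^2&=\Im\int\bar v_0F(u)-\bar h\Delta v_0\,dx\\
&\lesssim P(u)^{1/2}\bigl\||x|^{-1/2}v_0(h+v_0)\bigr\|_{L^2}+\mu_0\|h\|_{L^2}\lesssim\mu_0N^{1/2}(\|h\|_{L^2}+\mu_0).
\end{align*}
Hence $\|h(t)\|_{L^2}\lesssim\mu_0(1+\int_0^tN^{1/2}\,ds)$, and \eqref{mudef} gives the claim.
\end{proof}

At the threshold, $\mu_R$ moves only as fast as $\delta$ allows.

\begin{lemma}\label{slow}
If $E[u]=E[W]$, $\delta(t)\ge0$, and $\mu_R(u(t))\le1$, then $|\frac d{dt}\mu_R(u(t))^2|\lesssim R^{-2}\delta(t)$.
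\end{lemma}

\begin{proof}
Let $R=1$. Then $\frac d{dt}\mu(u)^2=2\langle u-\cS u,i(\Delta u+F(u))\rangle$. The map $f\mapsto\Delta f+F(f)$ vanishes on $\mathcal W$ and is Lipschitz from bounded subsets of $\dot H^1$ to $\dot H^{-1}$. So Lemma~\ref{distance} gives the claim when $\delta\le1$. When $\delta\ge1$, we note that the derivative equals $-2\langle\cS u,iF(u)\rangle$, which is $O(\mu(u)P^{3/4})=O(\delta)$.
\end{proof}

\section{Virial Theory}

The goal of this section is the following estimate.

\begin{prop}[Virial estimate]\label{virial}
Let $u$ solve \eqref{NLS} on $[t_1,t_2]$ with energy $E$, and let $R>0$.
\begin{itemize}
\item[(i)] For each $\delta_1>0$ there is $\eta=\eta(E,\delta_1)>0$ such that, if $\delta\ge\delta_1$ and $\mu_R(u)\le\eta$ on $[t_1,t_2]$, then
\[
\int_{t_1}^{t_2}\delta(t)\,dt\lesssim R^2\sum_{i=1,2}\mu_R(u(t_i))K(t_i)^{1/2}.
\]
\item[(ii)] There is an absolute constant $\eta_0\in(0,1)$ such that, if $E=E[W]$, $\delta>0$, and $\mu_R(u)\le\eta_0$ on $[t_1,t_2]$, then
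\[
\int_{t_1}^{t_2}\delta(t)\,dt\lesssim R^2\,[\delta(t_1)+\delta(t_2)].
\]
\end{itemize}
The implicit constants are absolute.
\end{prop}

The construction involves a small parameter $\eps>0$, which will be fixed as an absolute constant in the proof of Lemma~\ref{large}.

\subsection{The adaptive weight}

The weight below, its monotonicity, and Lemma~\ref{slope} are due to Yang \cite{Y}; see \cite{LY} for $H^1$ densities. We also need a Lipschitz bound in $L^\infty$, and we need to allow functions $m$ that are not monotone, so we give the proofs.

Let $\mathcal B$ be the space of continuous real functions on $\R$ with finite limits at $\pm\infty$, with the supremum norm. For $m\in\mathcal B$ and $s>0$, let $q(z)=\frac s2z^2-\int_0^zm$. Let $\check q$ be the greatest convex minorant of $q$, and put $H=q-\check q\ge0$ and $\Omega_s=\{H>0\}$. The function $\check q$ is affine on each component of $\Omega_s$, and these components are bounded because $\check q$ grows superlinearly. Off $\Omega_s$, the convex function $\check q$ touches $q$ from below, so $\check q'=q'$ there. In particular $\check q\in C^1$. Define
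\[
\Pi_sm=sz-\check q'=m+H',\qquad \cZ[m]=\eps\int_{s_0}^{s_1}\Pi_sm\,\frac{ds}{s^2},
\]
where $s_1=\eps^2$ and $s_0=\eps^2e^{-1/\eps}$. Put $c_0=\eps(s_0^{-1}-s_1^{-1})$, and note that $\cZ[0]=0$.

\begin{lemma}\label{proj}
For $m_1,m_2\in\mathcal B$ we have $\|\cZ[m_2]-\cZ[m_1]\|_{L^\infty}\le c_0\|m_2-m_1\|_{L^\infty}$. If $m_2-m_1\in L^2$, then also
\[
\|\cZ[m_2]-\cZ[m_1]\|_{L^2}\le c_0\|m_2-m_1\|_{L^2}\qtq{and}\int(\cZ[m_2]-\cZ[m_1])(m_2-m_1)\,dz\ge0.
\]
\end{lemma}

\begin{proof}
It suffices to prove these statements for $\Pi_s$, with $1$ in place of $c_0$. We use the max--min formula of isotonic regression,
\[
\check q'(z)=\sup_{a\le z}\,\inf_{b>z}\frac{q(b)-q(a)}{b-a}.
\]
To check it, let $[a_0,b_0]$ be the closure of the component of $\Omega_s$ containing $z$, or $\{z\}$ if $z\notin\Omega_s$. Taking $a=a_0$ shows that the right side is at least $\check q'(z)$, and letting $b\downarrow b_0$ shows that it is at most $\check q'(z)$. The $L^\infty$ bound follows from the formula.

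In particular, $H'$ is bounded. On a component $(a,b)$ of $\Omega_s$ we have $q'(a)=q'(b)$, that is, $s(b-a)=m(b)-m(a)$. So the lengths of the components tend to zero at infinity, and $H(z)\to0$ as $|z|\to\infty$. Let $D=\Pi_sm_2-\Pi_sm_1=\check q_1'-\check q_2'$. The measures $\nu_i=\check q_i''$ are nonnegative, and $H_i\nu_i=0$. Integrating by parts, we find as $r\to\infty$ that
\[
\int_{-r}^rD\,(D-m_2+m_1)\,dz=\int_{-r}^rD\,(H_2-H_1)'\,dz=o(1)-\int_{-r}^r(H_2\,d\nu_1+H_1\,d\nu_2)\le o(1).
\]
Hence $D\in L^2$ and $\|D\|_{L^2}^2\le\int D(m_2-m_1)$, which gives the other two statements.
\end{proof}

\begin{lemma}\label{slope}
Let $0\le f\in H^1(\R)$, $\rho=f^2$, $m(z)=\int_{-\infty}^z\rho$, and $Z=\cZ[m]$. Then $0\le Z'\le1$, and $Z'=1$ on $\{\rho\ge\eps^2\}$. Moreover $Z''\in L^2$ and
\[
\|fZ''\|_{L^2}\lesssim\eps\|f'\|_{L^2},
\]
with an absolute constant. If $\|\rho\|_{L^\infty}\le s_0$, then $Z=c_0m$.
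\end{lemma}

\begin{proof}
For $h\ne0$ let $\rho_h(z)=2\int_0^1(1-\tau)\rho(z+\tau h)\,d\tau$, and let $\rho^*=\sup_h\rho_h$. Then $\rho\le\rho^*\le\|\rho\|_{L^\infty}$. A point $z$ lies outside $\Omega_s$ exactly when the tangent line to $q$ at $z$ lies below $q$. By Taylor's formula, this means $\rho^*(z)\le s$. The last claim follows. The function $\Pi_sm$ is Lipschitz, with slope $s$ on $\Omega_s$ and slope $\rho\le s$ almost everywhere else. Therefore $0\le Z'\le1$ and
\[
Z'=\eps\bigl[\log(\sigma/s_0)+\rho\,(\sigma^{-1}-s_1^{-1})\bigr],\qtq{where}\sigma=\min\{s_1,\max\{s_0,\rho^*\}\}.
\]
In particular $Z'=1$ where $\rho^*\ge s_1$.

Next, $\rho_h'(z)=\frac2h(\rho(y)-\rho(z))$, where $y$ is a point between $z$ and $z+h$ at which $\rho$ equals its mean over that interval. This mean is at most $2\rho_{2h}(z)\le2\rho^*(z)$. Writing $\mathcal M$ for the uncentered Hardy--Littlewood maximal operator, we get
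\[
|\rho_h'(z)|=\tfrac2{|h|}(f(y)+f(z))\,|f(y)-f(z)|\le5\sqrt{\rho^*(z)}\,\mathcal Mf'(z).
\]
This is uniform in $h$. So $\rho^*$ is locally absolutely continuous, and its derivative obeys the same bound. Now $Z''=0$ almost everywhere on $\{\rho^*\ge s_1\}$. Elsewhere $\rho\le\rho^*\le\sigma$, and so
\[
|Z''|\le\eps\sigma^{-1}(|\sigma'|+|\rho'|)\le7\eps\sigma^{-1/2}\mathcal Mf'\qtq{and}f|Z''|\le7\eps\mathcal Mf'.
\]
The maximal theorem completes the proof.
\end{proof}

\subsection{The virial functional}

Fix a smooth, radial, nondecreasing function $\chi\ge0$ with $\chi=0$ for $r=|x|\le1$, $\chi=1$ for large $r$, and $r\partial_r(\chi^2)\le\eps$. Let $u$ be a solution, and write $\mu=\mu(u(t))$.

\textbf{The interior part.} Let $X=(1-\chi^2)x$ and $A_0=\Im\int\bar u\,X\cdot\nabla u\,dx$. The usual localized virial identity reads $A_0'=-2\delta+\cE_0(u)$, where
\begin{align*}
\cE_0(u)={}&-2\int\chi^2|\nabla u|^2+r\partial_r(\chi^2)|\partial_ru|^2\,dx-\tfrac12\int(\Delta\dv X)|u|^2\,dx\\
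&+\int\bigl(2\chi^2+\tfrac12r\partial_r(\chi^2)\bigr)|x|^{-1}|u|^4\,dx.
\end{align*}

\textbf{The exterior part.} Decompose $\chi u=v+w$ with $v=\cS(\chi u)$. Then
\begin{equation}\label{weq}
i\partial_tw+\Delta w+G=0,\qquad G=\chi F(u)-g,\qquad g=\cS(\chi F(u))+(1-\cS)[\Delta,\chi]u.
\end{equation}
Since $|\chi F(u)|\le|u|^3$, the map $u\mapsto(w,G)$ is a continuous polynomial from $\dot H^1$ to $H^1\times L^2$. It vanishes at $0$ and depends only on the restriction of $u$ to $\{|x|>1\}$.

For $k=1,2,3$, write $z=x_k$ and let $y\in\R^2$ denote the other two coordinates. Define
\begin{gather*}
\rho_k(z)=\int|w|^2\,dy,\qquad j_k(z)=\Im\int\bar w\,\partial_kw\,dy,\\
m_k(z)=\int_{-\infty}^z\rho_k,\qquad \Sigma_k(z)=-2\Im\int_{x_k<z}\bar wG\,dx.
\end{gather*}
We have $\|(\sqrt{\rho_k})'\|_{L^2}\le\|\partial_kw\|_{L^2}$ and $\|\rho_k\|_{L^\infty}\le\|w\|_{L^2}\|\partial_kw\|_{L^2}$. Moreover $j_k\in C_t(L^1\cap L^2)$ and $m_k,\Sigma_k\in C_t\mathcal B$. Our functional is the continuous function of time
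\[
A=A_0+\sum_{k=1}^3J_k,\qquad J_k=\int Z_k\,j_k\,dz,\qquad Z_k=\cZ[m_k].
\]

Let $Z=Z(x_k)$ be independent of time, with $Z,Z'\in L^\infty$ and $Z''\in L^2$. Then \eqref{weq} gives
\begin{equation}\label{laws}
\partial_tm_k=\Sigma_k-2j_k,\qquad\frac d{dt}\int Zj_k\,dz=V_k(Z),
\end{equation}
where
\[
V_k(Z)=\int2Z'|\partial_kw|^2+Z''\Re(\bar w\,\partial_kw)\,dx-\langle G,2Z\partial_kw+Z'w\rangle.
\]
Indeed, these identities follow by integration by parts after mollifying $w$ and $G$ in space. All the terms are continuous in $(w,G)\in H^1\times L^2$, so the time-integrated identities pass to the limit.

We write $D^+$ for the upper right Dini derivative.

\begin{lemma}\label{dini}
At every time, $D^+J_k\le V_k(Z_k)+c_0\|\Sigma_k\|_{L^\infty}\|j_k\|_{L^1}$.
\end{lemma}

\begin{proof}
We drop the index $k$. For $h>0$, let $j^h$ and $\Sigma^h$ be the averages of $j$ and $\Sigma$ over $[t,t+h]$. By \eqref{laws},
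\[
\tilde m:=m(t+h)-h\Sigma^h=m(t)-2hj^h,
\]
and $\tilde m\in\mathcal B$. We split
\begin{align*}
J(t+h)-J(t)={}&\int Z(t)\,[j(t+h)-j(t)]\,dz+\int\bigl(\cZ[m(t+h)]-\cZ[\tilde m]\bigr)j(t+h)\,dz\\
&+\int\bigl(\cZ[\tilde m]-\cZ[m(t)]\bigr)j(t+h)\,dz.
\end{align*}
The first term is $hV(Z(t))+o(h)$. By Lemma~\ref{proj}, the second is at most $c_0h\|\Sigma^h\|_{L^\infty}\|j(t+h)\|_{L^1}$. By the same lemma, the third becomes nonpositive if $j(t+h)$ is replaced by $j^h$. This replacement costs at most $2c_0h\|j^h\|_{L^2}\|j(t+h)-j^h\|_{L^2}=o(h)$.
\end{proof}

\subsection{Large kinetic energy}

In this regime the adaptive weight captures the potential energy far from the origin.

\begin{lemma}\label{large}
There are absolute constants $\eps,\eta_1>0$ such that $D^+A\le-\frac12\delta$ at every time at which $\mu\le\eta_1$ and $\delta\ge1+12|E|$.
\end{lemma}

\begin{proof}
Assume $\mu\le1$. By \eqref{mubds} and Lemma~\ref{proj},
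\begin{equation}\label{vw}
\|w\|_{L^2}+\|\nabla v\|_{H^1}+\|v\|_{L^6\cap L^\infty}+P(v)^{1/4}\lesssim_\eps\mu,\qquad\|Z_k\|_{L^\infty}\lesssim_\eps\mu^2.
\end{equation}
Since $1-\cS$ is a contraction on $L^2$,
\begin{equation}\label{gradw}
\|\nabla w\|_{L^2}^2\le\|\nabla(\chi u)\|_{L^2}^2\le\int\chi^2|\nabla u|^2\,dx+C_\eps\mu^2.
\end{equation}

\emph{The source terms.} We factor
\[
\chi F(u)=\bigl(|x|^{-1/2}|u|^2\bigr)\cdot\bigl(1_{|x|\ge1}|x|^{-1/2}(w+v)\bigr).
\]
The first factor has $L^2$ norm $P^{1/2}$. By \eqref{vw}, it follows that
\[
\|\chi F(u)\|_{L^1+L^{3/2}}\lesssim_\eps\mu P^{1/2}\qtq{and}\|v\chi F(u)\|_{L^1}\lesssim_\eps\mu^2P^{1/2}.
\]
As $\cS$ maps $L^1+L^{3/2}$ into $L^2$, we get $\|g\|_{L^2}\lesssim_\eps N^{1/2}$. Also $\Im(\bar w\chi F(u))=-\Im(\bar v\chi F(u))$, because $\bar uF(u)$ is real. Hence $\|\Sigma_k\|_{L^\infty}\lesssim_\eps\mu N^{1/2}$, and
\[
c_0\|\Sigma_k\|_{L^\infty}\|j_k\|_{L^1}+|\langle g,2Z_k\partial_kw+Z_k'w\rangle|\lesssim_\eps\mu N.
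\]

\emph{The linear terms.} By Lemma~\ref{slope} and \eqref{gradw},
\[
\sum_k\int2Z_k'|\partial_kw|^2+Z_k''\Re(\bar w\,\partial_kw)\,dx\le2\int\chi^2|\nabla u|^2\,dx+(C\eps+C_\eps\mu)N.
\]
Here and below $C$ does not depend on $\eps$.

\emph{The nonlinear term.} We substitute $w=\chi u-v$ in $-\langle\chi F(u),2Z_k\partial_kw+Z_k'w\rangle$. By H\"older's inequality and \eqref{vw}, the contribution of $v$ is at most
\[
P^{3/4}\bigl(2\|Z_k\|_{L^\infty}\|\nabla v\|_{L^4}+P(v)^{1/4}\bigr)\lesssim_\eps\mu N.
\]
After an integration by parts, the contribution of $\chi u$ is
\[
-\tfrac12\int Z_k'\chi^2|x|^{-1}|u|^4\,dx+\int Z_k\bigl[\tfrac12\partial_k(\chi^2|x|^{-1})-|x|^{-1}\partial_k(\chi^2)\bigr]|u|^4\,dx.
\]
The last integral is $O_\eps(\mu^2P)$. In the first integral we wish to replace $Z_k'$ by $1$. The two differ only on the set $\mathcal U_k=\{x:\rho_k(x_k)<\eps^2\}$. The Gagliardo--Nirenberg inequality on the planes $\{x_k=z\}$ gives $\int_{\mathcal U_k}|w|^4\,dx\le C\eps^2\|\nabla w\|_{L^2}^2$. Therefore
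\[
\int_{\mathcal U_k}\chi^2|x|^{-1}|u|^4\,dx\le P^{1/2}\Bigl(\int_{\mathcal U_k\cap\{|x|\ge1\}}|x|^{-1}|w+v|^4\,dx\Bigr)^{1/2}\le(C\eps+C_\eps\mu)N.
\]

\emph{Conclusion.} Summing over $k$ and using Lemma~\ref{dini}, we obtain
\[
\sum_kD^+J_k\le2\int\chi^2|\nabla u|^2\,dx-\tfrac32\int\chi^2|x|^{-1}|u|^4\,dx+(C\eps+C_\eps\mu)N.
\]
On the other hand,
\[
\cE_0(u)\le-2\int\chi^2|\nabla u|^2\,dx+2\int\chi^2|x|^{-1}|u|^4\,dx+\eps P+C_\eps\mu^2.
\]
Thus $D^+A\le-2\delta+\frac12P+(C\eps+C_\eps\mu)N$. Fix $\eps$, and then $\eta_1\le1$, so that $C\eps+C_\eps\eta_1\le\frac1{12}$. By \eqref{deltaN} and $P=2\delta+4E$,
\[
D^+A\le-\tfrac34\delta+\tfrac1{12}+\tfrac83E\le-\tfrac12\delta.\qedhere
\]
\end{proof}

From now on $\eps$ is fixed, and constants may depend on it.

\subsection{Bounded kinetic energy}

In this regime the slope constraint is inactive, which allows a more precise estimate.

\begin{lemma}\label{bounded}
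There is $\eta_2(E)\in(0,1)$ with the following property. At every time at which $\mu\le\eta_2(E)$ and $\delta\le1+12|E|$, the function $A$ is differentiable and $A'\le-2\delta+C_E\mu$. If in addition $E=E[W]$ and $\delta>0$, then
\begin{equation}\label{near}
|A'+2\delta|\lesssim(\mu+\delta)\delta\qtq{and}|A|\lesssim\delta.
\end{equation}
\end{lemma}

\begin{proof}
Here $N\lesssim_E1$, so $\|\rho_k\|_{L^\infty}\lesssim_E\mu$. If $\eta_2$ is small, then $\|\rho_k\|_{L^\infty}<s_0$ at the given time and at nearby times. By Lemma~\ref{slope}, $A$ then coincides with
\[
\tilde A=A_0+c_0\sum_k\int m_kj_k\,dz.
\]
By \eqref{laws}, along \emph{every} solution we have $\tilde A'=-2\delta+\cE(u)$, where
\[
\cE(u)=\cE_0(u)+c_0\sum_k\cE_k(u),\qquad\cE_k(u)=\int(\Sigma_k-2j_k)j_k\,dz+V_k(m_k).
\]
Each $\cE_k$ is a quartic form in $(w,G)$. We have $\|m_k\|_{L^\infty}\le\|w\|_{L^2}^2$ and $\|j_k\|_{L^2}+\|\rho_k'\|_{L^2}\lesssim\|\rho_k\|_{L^\infty}^{1/2}\|\nabla w\|_{L^2}$, whence
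\[
|\cE_k(u)|\lesssim\|w\|_{L^2}(\|w\|_{H^1}+\|G\|_{L^2})^3\lesssim_E\mu.
\]
The gradient terms in $\cE_0$ are nonpositive, the second integral is $O(\mu^2)$, and
\[
\int_{|x|\ge1}|x|^{-1}|u|^4\,dx\lesssim\|u-\cS u\|_{L^4}^4+P(\cS u)\lesssim\mu K^{3/2}.
\]
This proves $A'\le-2\delta+C_E\mu$.

Now let $E=E[W]$ and $\delta>0$. By Lemma~\ref{distance} there is $\widetilde W=W_{\theta,\lambda}$ with $\|u-\widetilde W\|_{\dot H^1}\lesssim\delta$. The functional $\cE$ is a continuous polynomial on $\dot H^1$ with no constant or linear term. It depends only on the restriction of its argument to $\{|x|>1\}$. Moreover $\cE(\widetilde W)=0$, because $\widetilde W$ is a stationary solution with $\delta(\widetilde W)=0$. Hence
\[
|\cE(u)|=|\cE(\zeta u)-\cE(\zeta\widetilde W)|\lesssim\bigl(\|\zeta\widetilde W\|_{\dot H^1}+\delta\bigr)\delta.
\]
By \eqref{tail}, $\|\zeta\widetilde W\|_{\dot H^1}\lesssim\mu(\widetilde W)\lesssim\mu+\delta$. This gives the first bound in \eqref{near}. For the second, note that $\tilde A$ is a continuous polynomial on $\dot H^1$. It vanishes at $\widetilde W$, since the map $u\mapsto w$ is complex-linear and preserves real functions.
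\end{proof}

\begin{proof}[Proof of Proposition~\ref{virial}]
By scaling we may take $R=1$. When $\mu\le1$, the bounds \eqref{mubds}, \eqref{vw}, and \eqref{gradw} give $|A|\lesssim\mu K^{1/2}$.

For (i), let $\eta=\min\{\eta_1,\eta_2(E),\delta_1/C_E\}$. By Lemmas~\ref{large} and~\ref{bounded}, $D^+A\le-\frac12\delta$ at every time at which $\mu\le\eta$ and $\delta\ge\delta_1$. Since $A$ and $\delta$ are continuous, we may integrate this inequality.

For (ii), we use \eqref{near} to choose $\delta_1\le\eta_2(E[W])$ so small that $A'\le-\delta$ whenever $\mu\le\delta_1$ and $0<\delta\le\delta_1$. Let $\eta_0=\min\{\delta_1,\eta(E[W],\delta_1)\}$. Then $D^+A\le-\frac12\delta$ on all of $[t_1,t_2]$. Finally, $|A|\lesssim\delta$. This follows from \eqref{near} when $\delta\le1$, and from $|A|\lesssim K^{1/2}$ when $\delta\ge1$.
\end{proof}

\section{Convergence of forward-global, unconstrained solutions}

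We begin with the bound that holds at every energy.

\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose that the conclusion fails. After a time translation, $\delta(t)\ge\delta_1>0$ for all $t\ge0$, and so $N\lesssim_u\delta$ by \eqref{deltaN}. Define the $C^1$ functions
\[
\Phi(t)=\int_0^tN(s)^{1/2}\,ds\ge t,\qquad\Gamma(t)=\int_0^tN(s)\,ds.
\]
Given $t>0$, choose $R=\Phi(t)^{1/2}$. By Lemma~\ref{growth},
\[
\sup_{0\le s\le t}\mu_R(u(s))\lesssim\mu_R(u_0)\to0\qtq{as}t\to\infty.
\]
So Proposition~\ref{virial}(i) applies on $[0,t]$ when $t$ is large, and it gives
\[
\Gamma(t)\lesssim_u\mu_R(u_0)\,\Phi(t)\,\bigl[N(0)^{1/2}+N(t)^{1/2}\bigr].
\]
Since $N^{1/2}=\Phi'\ge1$, we conclude that $\Gamma\le\frac13\Phi\Phi'$ for all large $t$. Then $\Gamma'=(\Phi')^2\ge3\Gamma\Phi'/\Phi$, so $\Gamma/\Phi^3$ is eventually nondecreasing. It follows that $\Phi'\ge3\Gamma/\Phi\ge c\,\Phi^2$ for all large $t$, with $c>0$. This is impossible, because $\Phi$ is finite on $[0,\infty)$.
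\end{proof}

Now let $E[u_0]\le E[W]$ and $K(u_0)>K_*$. If $K(t)=K_*$ at some time, then \eqref{sob} forces $u(t)\in\mathcal W$, so that $u$ is stationary. This contradicts $K(u_0)>K_*$. Hence
\begin{equation}\label{trap}
\delta(t)>K_*-4E[u]\ge0\qtq{for all}t\in(T^-,T^+).
\end{equation}

\begin{prop}[Convergence]\label{conv}
Suppose $E[u_0]=E[W]$, $K(u_0)>K_*$, and $T^+=\infty$. Then there are $\widetilde W\in\mathcal W$ and $c>0$ such that $\|u(t)-\widetilde W\|_{\dot H^1}\lesssim_ue^{-ct}$ for $t\ge0$.
\end{prop}

\begin{proof}
By Theorem~\ref{T3} and \eqref{trap}, there are $t_n\to\infty$ with $\delta(t_n)\to0$. Let $\kappa>0$ be a small absolute constant. After a time translation, and after discarding finitely many $n$, we may assume that $t_n>0$, $\delta(0)\le\kappa$, and $\delta(t_n)\le\kappa$.

The function $R\mapsto\max_{[0,t_n]}\mu_R(u(t))$ is continuous. It exceeds $1$ for small $R$ and tends to $0$ as $R\to\infty$. Choose $R_n$ at which it equals $\eta_0$. Proposition~\ref{virial}(ii) gives $\int_0^{t_n}\delta\,dt\lesssim\kappa R_n^2$. By Lemma~\ref{slow}, $\mu_{R_n}(u(t))^2$ then varies by $O(\kappa)$ on $[0,t_n]$. For $\kappa$ small we obtain
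\[
\tfrac12\eta_0\le\mu_{R_n}(u(t))\le\eta_0\qtq{for}0\le t\le t_n.
\]
Taking $t=0$ shows that $R_n$ stays in a compact subset of $(0,\infty)$. We pass to a convergent subsequence and rescale $u$ so that the limit is $1$. Then
\begin{equation}\label{scale}
\tfrac12\eta_0\le\mu(u(t))\le\eta_0\qtq{for all}t\ge0.
\end{equation}
We now apply Proposition~\ref{virial}(ii) on $[t,t_n]$ and let $n\to\infty$. This gives $\int_t^\infty\delta\,ds\lesssim\delta(t)$, and hence $\int_t^\infty\delta\,ds\lesssim_ue^{-ct}$ for some $c>0$.

Choose $\tau_n\in[n,n+1]$ with $\delta(\tau_n)\lesssim_ue^{-cn}$. By Lemma~\ref{distance}, there are $W_n=W_{\theta_n,\lambda_n}$ with $\|u(\tau_n)-W_n\|_{\dot H^1}\lesssim_ue^{-cn}$. By \eqref{scale}, $\mu_{1/\lambda_n}(W)=\mu(W_n)$ lies in $[\frac14\eta_0,2\eta_0]$ for large $n$. Since $2\eta_0<K_*^{1/2}$, this implies $\lambda_n\sim1$. As $W_n$ is stationary, \eqref{smooth} and scaling yield
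\[
\sup_{\tau_n\le t\le\tau_n+2}\|u(t)-W_n\|_{\dot H^1}\lesssim_ue^{-cn}
\]
for large $n$. In particular $\|W_{n+1}-W_n\|_{\dot H^1}\lesssim_ue^{-cn}$. So $W_n$ converges exponentially to some $\widetilde W\in\mathcal W$, and the claim follows.
\end{proof}

Next we identify these solutions, using the classical Lyapunov--Perron argument. No symmetry is needed.

\begin{prop}[Uniqueness]\label{uniq}
Suppose that $K(u(t))>K_*$ and $\|u(t)-W\|_{\dot H^1}\lesssim e^{-ct}$ for all $t\ge0$, where $c>0$. Then $u$ is a time translate of $W^+$.
\end{prop}

\begin{proof}
In this proof $\|\cdot\|$ is the $\dot H^1$ norm. By \eqref{smooth}, the time-one map of \eqref{NLS} takes $W+h$ to $W+\cT h+\mathcal R(h)$, where $\cT$ is linear and invertible, $\mathcal R(0)=0$, and
\[
\|\mathcal R(h)-\mathcal R(h')\|\lesssim(\|h\|+\|h'\|)\|h-h'\|
\]
for small $h,h'$. The operator $\cT$ is the identity on $\cN$, and it preserves $B$ by conservation of energy. Moreover $\cT\cY_s=e^{-e_0}\cY_s$ and $\cT\cY_u=e^{e_0}\cY_u$. Hence $Q(\cY_s)=Q(\cY_u)=0$ and $\cY_s\notin\cN$. Applying Proposition~\ref{spec}(i) and (iii) to the component of $\cY_s$ orthogonal to $\cN$, we find that
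\[
\langle\cY_s,W\rangle_{\dot H^1}\ne0\qtq{and}B(\cY_s,\cY_u)\ne0.
\]
We normalize $\cY_s$ so that $\langle\cY_s,W\rangle_{\dot H^1}=1$.

We now have the $\cT$-invariant splitting $\dot H^1=\R\cY_s\oplus\R\cY_u\oplus\mathcal X$, where $\mathcal X\supset\cN$ is the $B$-orthogonal complement of $\cY_s$ and $\cY_u$. On $\mathcal X$ the conserved quantity $Q(h)$ is comparable to $\dist(h,\cN)^2$. For $h\in\mathcal X$ this gives
\[
\|\cT^{-n-1}h-\cT^{-n}h\|\lesssim\dist(\cT^{-n}h,\cN)\lesssim\|h\|.
\]
Let $\pi$ be the projection onto $\R\cY_s$ in this splitting. We conclude that $\|\cT^{-n}(1-\pi)\|\lesssim1+n$ for $n\ge0$.

Fix $\gamma\in(e^{-e_0},1)$ such that both $u(t)-W$ and $W^+(t)-W$ are $O(\gamma^t)$ in $\dot H^1$. For sequences, put $\|h\|_\gamma=\sup_{n\ge0}\gamma^{-n}\|h_n\|$. A small sequence with $h_{n+1}=\cT h_n+\mathcal R(h_n)$ and $\|h\|_\gamma<\infty$ satisfies
\[
h_n=\cT^n\pi h_0+\sum_{l<n}\cT^{n-1-l}\pi\mathcal R(h_l)-\sum_{l\ge n}\cT^{n-1-l}(1-\pi)\mathcal R(h_l).
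\]
So two such sequences obey
\begin{equation}\label{LP}
\bigl\|\bigl(h_n-h_n'-\cT^n\pi(h_0-h_0')\bigr)_{n\ge0}\bigr\|_\gamma\lesssim_\gamma\sup_n(\|h_n\|+\|h_n'\|)\,\|h-h'\|_\gamma.
\end{equation}
Write $\pi(u(t)-W)=a(t)\cY_s$. We apply \eqref{LP} with $h_n=u(t+n)-W$ and $h'=0$. For large $t$ this gives $\|h\|_\gamma\lesssim|a(t)|$, and then
\[
u(t)-W=a(t)\cY_s+o(|a(t)|),\qquad0<K(t)-K_*=2a(t)+o(|a(t)|).
\]
So $a$ is continuous, is positive for large $t$, and tends to $0$. By \eqref{Wpm} and \eqref{trap}, the same holds for the corresponding function $a^+$ of $W^+$. Hence $a(t)=a^+(t')$ for some pairs $t,t'$ with $\min\{t,t'\}$ arbitrarily large. We apply \eqref{LP} with $h_n=u(t+n)-W$ and $h_n'=W^+(t'+n)-W$, and obtain $\|h-h'\|_\gamma\le\frac12\|h-h'\|_\gamma$. Thus $u(t)=W^+(t')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that $u=W^+$ is global. We apply Proposition~\ref{conv} to $u$ and to $\bar u(-t)$. It shows that the orbit of $u$ is precompact in $\dot H^1$ and that $\delta(t)\to0$ as $t\to\pm\infty$. So there is $R$ with $\mu_R(u(t))\le\eta_0$ for all $t\in\R$. Proposition~\ref{virial}(ii) now gives
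\[
\int_{-t}^t\delta(s)\,ds\lesssim R^2[\delta(-t)+\delta(t)]\to0\qtq{as}t\to\infty,
\]
which contradicts \eqref{trap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(iii)]
Suppose that $T^-$ or $T^+$ is infinite. By time reversal we may assume $T^+=\infty$. Theorem~\ref{T3} and \eqref{trap} force $E[u]=E[W]$. By Proposition~\ref{conv}, after a scaling and a phase rotation, $u$ converges exponentially to $W$. Proposition~\ref{uniq} then shows that $u$ is a time translate of $W^+$.
\end{proof}

\end{document}
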